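# Hall Conductance of Multiband Lattices at Any Fermi Energy

Claude

*Autonomous unpublished manuscript*

## – A Polynomial Winding Number and the Optimal TKNN Window –

## Abstract

The edge-state winding number of the Harper model is extended to periodic finite-range Hamiltonians with any number of bands and hopping channels, and to Fermi energies inside the bands. Under explicit generic conditions, $\sigma_{xy}$ is the winding number of one Laurent polynomial in $e^{ik_y}$ plus the Berry phase of the Fermi contour. The coefficients are polynomials in the hopping amplitudes and the Fermi energy. In a gap, the Chern number is therefore an exact count of roots in the unit disc. In a metal, the same count fixes the integer that the Berry phase leaves open. The method also gives $|\sigma_{xy}|\le\lfloor (q-1)/2\rfloor\,e^2/h$ in every gap of every nearest-neighbor square-lattice model with a $q\times1$ cell, however nonuniform its field, hoppings and potential. This bound is optimal for every $q$.

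### I. INTRODUCTION AND THE MULTIBAND MODEL

In a gap of the Harper model, the Hall conductance is both a Chern number [1] and the winding number of an edge state on a complex energy surface [2,3]. The second description is completely explicit, because the edge states are roots of one polynomial, an entry of a $2\times2$ transfer matrix.

The equality of bulk and edge indices is now known very generally [4–8]. The explicit Riemann surface construction has been extended to hopping matrices of rank one [9]. For higher rank, the edge index is computed from the subspace of decaying solutions [6–8], which requires separating the roots of a characteristic equation at each $k_y$. Other methods count roots of the reflection determinant of a sufficiently large sample [10], or use a sufficiently fine mesh [11]. In a metal, the Berry phase of the Fermi contour determines the intrinsic $\sigma_{xy}$ only modulo $e^2/h$, and the remaining integer has been related to boundary states [12]. Here we show that one explicit polynomial gives this integer, for any rank and for both insulators and metals.

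Put $z=e^{ik_x}$ and $w=e^{ik_y}$. For a matrix $X$ of Laurent polynomials, $\bar X$ and $X^\dagger$ denote the Laurent polynomials that equal its complex conjugate and its adjoint on the torus $|z|=|w|=1$. After enlarging the cell in the $x$ direction, any periodic finite-range Hamiltonian $H_0$ with $n$ orbitals per cell takes the form

$$H\equiv H_0-E=V(w)+z\,a(w)b(w)^\dagger+z^{-1}b(w)a(w)^\dagger . \tag{1.1}$$

Here $E$ is the Fermi energy, $V=V^\dagger$, and $a,b$ are $n\times r$ matrices. One may always take $r=n$, while the Harper model has $r=1$. In units of $e^2/h$, the intrinsic Hall conductance is

$$\sigma_{xy}=\frac1{2\pi}\int\mathcal F,\qquad \mathcal F=i\,\mathrm{tr}\,(\Pi\, d\Pi\wedge d\Pi), \tag{1.2}$$

where $\Pi$ projects onto the negative eigenvalues of $H$ and the orientation is $dk_x\wedge dk_y$.

Fix a unit vector $\mathbf e\in\mathbb C^n$, and use an orthonormal basis in which it is real. With $\mathrm{adj}$ the adjugate matrix, define

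$$P=\det H,\qquad \Psi=(\mathrm{adj}\,H)\,\mathbf e,\qquad Q=\mathbf e^\dagger\Psi .$$

Then $H\Psi=P\mathbf e$, and $P$ and $Q$ are real on the torus. Next set

$$f_\pm=z^{-1}a^\dagger\Psi\pm i\,b^\dagger\Psi=\sum_{j=-r}^{r-1}f_{\pm,j}(w)\,z^j,\qquad f_{\pm,j}\in\mathbb C^r. \tag{1.3}$$

To check the range of $j$, note that the terms of $H$ containing $z^{\pm1}$ have rank at most $r$. Hence $P$ and $\Psi$ contain only the powers $z^{-r},\dots,z^r$. For a column $b_l$ of $b$, the quantity $-b_l^\dagger\Psi$ is the determinant of $H$ bordered by the column $\mathbf e$ and the row $b_l^\dagger$. Row operations remove the term $za_lb_l^\dagger$ from this determinant, so $b^\dagger\Psi$ has no $z^r$ term. Likewise $a^\dagger\Psi$ has no $z^{-r}$ term.

Our polynomial is the $2r\times2r$ determinant

$$D(w)=\det\begin{pmatrix} f_{+,-r}& f_{+,-r+1}&\cdots& f_{+,r-1}\\[2pt] \bar f_{-,r-1}&\bar f_{-,r-2}&\cdots&\bar f_{-,-r}\end{pmatrix}. \tag{1.4}$$

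If $D\not\equiv0$, choose $\nu$ so that $w^\nu D$ is an ordinary polynomial. Let it have $N_<$ roots in $|w|<1$ and $N_0$ roots on $|w|=1$, counted with multiplicity. Define

$$I(D)=\tfrac12\,\mathrm{wind}\,(D/\bar D)=N_<+\tfrac12N_0-\nu ,$$

where wind is the winding number along the unit circle. When $N_0=0$, this is the winding number of $D$ itself.

We assume:

**(A)** At every zero of $P$ on the torus, $dP\ne0$ and $Q\neq0$.

In a gap this condition is vacuous. In a metal it says that the Fermi contour is smooth and carries a single normalized Bloch vector $\psi$ with $\mathbf e^\dagger\psi\neq0$. Choose the gauge $\mathbf e^\dagger\psi>0$, orient the contour as the boundary of its occupied side, and put $\gamma=\oint i\psi^\dagger d\psi$, summed over all components. In a gap, $\gamma=0$.

**Theorem 1.** *If (A) holds and $D\not\equiv0$, then*

$$\sigma_{xy}=I(D)+\frac{\gamma}{2\pi}. \tag{1.5}$$

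*In particular, in a gap the Chern number of the occupied bands is $I(D)$.*

The size of $D$ does not depend on the width of the gap, and Eq. (1.5) has no finite-size correction. Sections II and III prove the theorem. Section IV shows that its hypotheses are generic and recovers the Harper result. Section V proves the optimal bound for nonuniform fields.

### II. THE CHERN NUMBER: $\sigma_{xy}$ FROM A DOUBLED BULK SYSTEM

We couple $H$ to $-\bar H$ through the single orbital $\mathbf e$:

$$K_\delta=\begin{pmatrix}H&\delta\,\mathbf e\mathbf e^\dagger\\ \delta\,\mathbf e\mathbf e^\dagger&-\bar H\end{pmatrix},\qquad \det K_\delta=(-1)^n(P^2+\delta^2Q^2). \tag{2.1}$$

The determinant follows from a Schur complement and $\bar H=H^T$. By (A), $K_\delta$ is gapped at zero for every $\delta>0$, even when $H$ is metallic. The Chern number $\mathrm{Ch}(K_\delta)$ of its negative bands is therefore independent of $\delta$. We write $K=K_1$ and evaluate this number by a weak-pairing argument of the type used for superconductors [13].

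**Lemma 1.** $\mathrm{Ch}(K)=2(\sigma_{xy}-\gamma/2\pi)$.

*Proof.* Take a thin neighborhood $\mathcal U$ of the Fermi contour. In it, the eigenvalue $\lambda$ of $H$ that crosses zero is simple, and its normalized eigenvector $\psi$ can be chosen with $\mathbf e^\dagger\psi>0$. Let $\rho\ge0$ be smooth, supported in $\mathcal U$, and equal to one near the contour.

Interpolate linearly between the upper right blocks $\delta\,\mathbf e\mathbf e^\dagger$ and $\delta\rho\,\psi\psi^T$, keeping the matrix Hermitian. Near the contour, the Schur complement onto the span of $(\psi,0)$ and $(0,\bar\psi)$ is

$$\begin{pmatrix}\lambda&\delta\kappa\\ \delta\kappa&-\lambda\end{pmatrix}+O(\delta^2),$$

where $\kappa$ lies between $(\mathbf e^\dagger\psi)^2$ and $1$. Away from the contour, $H\oplus(-\bar H)$ is invertible. So for small $\delta$ the gap stays open, and we may use the second coupling.

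Outside $\mathcal U$ the negative projection is then $\Pi\oplus(1-\bar\Pi)$, whose curvature is $2\mathcal F$. Inside $\mathcal U$ the two coupled states have the negative eigenvector

$$(\cos\theta\,\psi,\,-\sin\theta\,\bar\psi),\qquad \cos2\theta=-\lambda/\sqrt{\lambda^2+\delta^2\rho^2},\quad 0\le\theta\le\pi/2 .$$

Its Berry connection is $\mathcal A\cos2\theta$, where $\mathcal A=i\psi^\dagger d\psi$. Let $\mathcal F_<$ and $\mathcal F_>$ be the curvatures of the bands of $H$ below and above $\lambda$. Since $\mathcal F_<+d\mathcal A+\mathcal F_>=0$, the total curvature in $\mathcal U$ is

$$\mathcal F_<-\mathcal F_>+d(\mathcal A\cos2\theta)=2\mathcal F_<+2\,d(\mathcal A\cos^2\theta).$$

On each side of the contour, this differs from $2\mathcal F$ by $2\,d[(\cos^2\theta-1_{\lambda<0})\mathcal A]$. The bracket vanishes near $\partial\mathcal U$ and jumps by $\mathcal A$ from the occupied side to the empty side. By Stokes' theorem, the difference integrates to $-2\gamma$. ∎

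### III. THE WINDING NUMBER: $\sigma_{xy}$ FROM BOUNDARY DATA

*The decaying solutions of $K$ are not rational in $w$. We replace them by a rational family in which some solutions decay to the right and the others decay to the left. Any such family, provided it carries no current, has the same winding number as the decaying solutions.*

Consider first any Hamiltonian $K=\mathcal V+zAB^\dagger+z^{-1}BA^\dagger$ gapped at zero, where $A(w)$ and $B(w)$ have $R$ columns. For fixed $|w|=1$ it acts on sequences $\chi_m$, with $z$ the shift $(z\chi)_m=\chi_{m+1}$. The boundary data of $\chi$ are

$$\partial\chi=(u,v)=(A^\dagger\chi_{-1},B^\dagger\chi_0)\in\mathbb C^{2R}.$$

For square-summable sequences, Green's formula reads

$$\sum_{m\ge0}\big[\chi_m'^\dagger(K\chi)_m-(K\chi')_m^\dagger\chi_m\big]=v'^\dagger u-u'^\dagger v\equiv\omega(\partial\chi',\partial\chi). \tag{3.1}$$

A subspace of dimension $R$ on which $\omega$ vanishes is called Lagrangian. It is the graph $u+iv=U(u-iv)$ of a unitary matrix $U$. For a continuous loop $\Lambda(w)$ of such subspaces, put $\mu(\Lambda)=\mathrm{wind}\det U$.

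Let $\hat K$ and $\check K$ be the restrictions of $K$ to $m\ge0$ and $m<0$. Using square-summable $\chi$ on the respective half-lines, define

$$\Lambda_+=\{(u,B^\dagger\chi_0):\hat K\chi=-Bu\,\delta_{m,0}\},\qquad \Lambda_-=\{(A^\dagger\chi_{-1},v):\check K\chi=-Av\,\delta_{m,-1}\}.$$

A common element would glue to a square-summable solution on the whole line. Hence $\Lambda_+\cap\Lambda_-=0$.

We use the standard bulk–edge theorem [4,7]: the net number of eigenvalues of $\hat K$ that cross zero upward, as $k_y$ increases by $2\pi$, equals $\mathrm{Ch}(K)$. A version requiring no invertibility of the hopping is Theorem 1.1(a) of Ref. [8]. The next lemma restates it as in Ref. [6].

**Lemma 2.** *$\Lambda_\pm$ are continuous Lagrangian loops, and $\mu(\Lambda_+)=\mathrm{Ch}(K)$.*

*Proof.* Let $\Gamma=BB^\dagger$ act at $m=0$. The operator $\hat K+i\Gamma$ is Fredholm of index zero. A vector in its kernel satisfies $B^\dagger\chi_0=0$ and $\hat K\chi=0$, so its extension by zero solves $K\chi=0$. Thus $\hat K+i\Gamma$ is invertible.

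The equation defining $\Lambda_+$ is $(\hat K+i\Gamma)\chi=-B(u-iv)\delta_{m,0}$. Therefore $\Lambda_+$ is the graph of

$$U_+=1-2iB^\dagger[(\hat K+i\Gamma)^{-1}]_{00}B .$$

This matrix is continuous in $w$, and it is unitary because $\hat K$ is self-adjoint. The same argument applies to $\Lambda_-$.

We have $\det U_+=\det[(\hat K-i\Gamma)(\hat K+i\Gamma)^{-1}]$. Deform $\Gamma$ linearly into $\varphi(\hat K)$, where $\varphi\ge0$ is smooth, supported in the bulk gap, and positive at zero. The operators $\hat K\pm i\Gamma$ stay invertible. At the end, the determinant is the product of $(\lambda-i\varphi(\lambda))/(\lambda+i\varphi(\lambda))$ over the edge eigenvalues $\lambda$. Its winding number is their net upward flow. ∎

**Lemma 3.** *Let $\Lambda(w)$ be a continuous Lagrangian loop such that*

$$\Lambda=(\Lambda\cap\Lambda_+)\oplus(\Lambda\cap\Lambda_-)$$

*for a dense set of $w$. Then $\mu(\Lambda)=\mathrm{Ch}(K)$.*

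*Proof.* The dimensions $d_\pm=\dim(\Lambda\cap\Lambda_\pm)$ are upper semicontinuous. Their sum is at most $R$ and equals $R$ on a dense set, so it equals $R$ everywhere. Both dimensions are then continuous, hence constant.

It follows that $U_+^{-1}U$ has the eigenvalue $1$ with constant multiplicity $d_+$. The sum of the arguments of its other eigenvalues, taken in $(0,2\pi)$, is a continuous single-valued phase of $\det(U_+^{-1}U)$. Therefore $\mu(\Lambda)=\mu(\Lambda_+)$. ∎

*Proof of Theorem 1.* The doubled Hamiltonian (2.1) has the form above, with

$$A=a\oplus(-\bar b),\qquad B=b\oplus\bar a,\qquad R=2r.$$

Put $X=(\Psi,i\bar\Psi)$, $L=P+iQ$ and $\mathbf n=(\mathbf e,-i\mathbf e)$. From $H\Psi=P\mathbf e$ and its conjugate we obtain

$$KX=L\,\mathbf n,\qquad \mathbf n^\dagger X=0. \tag{3.2}$$

For a scalar sequence $\xi$, let $\chi=X(z,w)\xi$. Its boundary data are the values at $m=0$ of $z^{-1}A^\dagger X\xi$ and $B^\dagger X\xi$. By Eq. (1.3),

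$$z^{-1}A^\dagger X+iB^\dagger X=\begin{pmatrix}f_+\\-z^{-1}\bar f_-\end{pmatrix},\qquad z^{-1}A^\dagger X-iB^\dagger X=\begin{pmatrix}f_-\\ z^{-1}\bar f_+\end{pmatrix}. \tag{3.3}$$

Both contain only the powers $z^{-r},\dots,z^{r-1}$. Consequently

$$\partial\chi=Y(w)\,x,\qquad x=(\xi_{-r},\dots,\xi_{r-1}),$$

for a $4r\times2r$ Laurent polynomial matrix $Y$. Write $u\pm iv=Y_\pm x$. The matrices $Y_\pm$ are the coefficient matrices of Eq. (3.3). Up to constant signs, their determinants are $\det Y_+=D$ and $\det Y_-=\bar D$.

By Eq. (3.2), $(K\chi)_m$ is a multiple of $\mathbf n$, while $\chi_m$ is orthogonal to $\mathbf n$. Every term in the sum (3.1) thus vanishes for sequences of this form, and $\omega$ vanishes on the range of $Y$.

Where $D\ne0$, this range is a Lagrangian subspace $\Lambda(w)$ with $U=Y_+Y_-^{-1}$. Since $U$ is rational and bounded on the circle, it extends continuously across the finitely many zeros of $D$. As $\det U=\pm D/\bar D$, we have

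$$\mu(\Lambda)=2I(D). \tag{3.4}$$

It remains to verify the splitting in Lemma 3. By (A), $L$ has no zero on the torus, so it is invertible on $\ell^2(\mathbb Z)$. Given $x$, choose a finitely supported $\xi$ with these entries. Write $L\xi=\eta_-+\eta_+$, with $\eta_-$ supported in $m<0$ and $\eta_+$ in $m\ge0$.

By Eq. (3.2), $XL^{-1}\eta_-$ solves $K\chi=0$ for $m\ge0$, and $XL^{-1}\eta_+$ solves it for $m<0$. Their boundary data lie in $\Lambda\cap\Lambda_+$ and $\Lambda\cap\Lambda_-$ respectively, and add up to $Yx$. Lemma 3 now gives $2I(D)=\mathrm{Ch}(K)$, and Lemma 1 gives Eq. (1.5). ∎

### IV. RANGE OF VALIDITY AND THE HARPER MODEL

**Proposition.** *If the coefficient of $z^r$ in $P$ is not identically zero, and $P$ and $Q$ have no common factor, then $D\not\equiv0$.*

*Proof.* Choose $|w|=1$ so that the coefficients of $z^{\pm r}$ in $P$ are nonzero and $P,Q$ have no common root $z\ne0$. Since $Y_+^\dagger Y_+=Y_-^\dagger Y_-$, it suffices to show that $Y$ is injective.

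Suppose $Yx=0$, and extend $x$ to a solution of the recursion $P\xi=0$ on $\mathbb Z$. Then $\psi=\Psi\xi$ solves $H\psi=0$ with $a^\dagger\psi_{-1}=b^\dagger\psi_0=0$. Its truncations $\psi^\pm$ to the two half-lines therefore also solve $H\psi^\pm=0$, and hence $P\psi^\pm=0$. A solution of this recursion that vanishes on a half-line is zero, so $\psi=0$. Thus $Q\xi=P\xi=0$, which forces $\xi=0$. ∎

If $P$ has no repeated factor, then $P$ and $Q$ are coprime for almost every $\mathbf e$. Indeed, $dP=\mathrm{tr}(\mathrm{adj}H\,dH)$ shows that $\mathrm{adj}H$ is nonzero somewhere on each component of the curve $P=0$. When the Fermi contour satisfies $dP\ne0$, almost every $\mathbf e$ also satisfies (A), because $\mathbf e^\dagger\psi=0$ imposes two real conditions along a curve.

The example $H=\mathrm{diag}(z+z^{-1}+j)_{j=1}^n$ satisfies the Proposition with $r=n$ for a suitable $\mathbf e$. Since $D$ depends polynomially on the hoppings, $D\not\equiv0$ holds on an open dense set of Hamiltonians (1.1) with $r=n$ and any given range in $y$. It can fail, for instance for two identical uncoupled copies of a model. However, $\mathrm{Ch}(K)$ is locally constant, so such a case is computed by an arbitrarily small generic perturbation.

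Now take the Harper equation of Ref. [3], with period $q\ge2$ and transfer matrix $M$ over one period:

$$(\psi_{q+1},\psi_q)^T=M(\psi_1,\psi_0)^T .$$

Here $r=1$. In the site basis we have $a=-\mathbf e_q$ and $b=\mathbf e_1$, and we choose $\mathbf e=\mathbf e_q$. Then $\Psi_q=Q=M_{21}$. The equations at the sites $1,\dots,q-1$, with $\Psi_0=z^{-1}\Psi_q$, give $\Psi_1=1-M_{22}z^{-1}$. Equation (1.4) becomes

$$D=1+(M_{21}+iM_{22})^2. \tag{4.1}$$

This vanishes on the circle only if $M_{21}=0$ and $|M_{22}|=1$. In that case an edge state merges with a band at the Fermi energy, which (A) excludes.

The value of $D$ is real and negative exactly when $M_{21}=0$ and $|M_{22}|>1$. Then $|M_{11}|<1$, so $E$ is the energy $\epsilon(k_y)$ of a state bound to the left edge. At such a point the Christoffel–Darboux identity gives

$$\partial_EM_{21}=M_{22}\sum_{m=1}^{q-1}\psi_m^2\qquad(\psi_0=0,\ \psi_1=1).$$

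Nearby, $\mathrm{Im}\,D=2M_{21}M_{22}$ therefore has the sign of $E-\epsilon(k_y)$. So $D$ crosses the negative axis counterclockwise exactly when the edge level rises through $E$.

Hence $I(D)$ is the signed number of left edge states at the Fermi energy. In a gap, this is the result of Refs. [2,3]. Inside a band, Eq. (1.5) says that the same count gives $\sigma_{xy}$ once $\gamma/2\pi$ is added.

### V. THE OPTIMAL WINDOW: $\sigma_{xy}$ IN A NONUNIFORM FIELD

Consider the nearest-neighbor Hamiltonian

$$(H_0\psi)_{m,l}=t_m\psi_{m+1,l}+\bar t_{m-1}\psi_{m-1,l}+s_m\psi_{m,l+1}+\bar s_m\psi_{m,l-1}+\varepsilon_m\psi_{m,l}, \tag{5.1}$$

with arbitrary $t_m,s_m\in\mathbb C$ and $\varepsilon_m\in\mathbb R$ of period $q$. For a uniform field, the Diophantine equation and the TKNN window $|\sigma_{xy}|\le q/2$ determine the Hall conductance [1]. That window fails on the triangular lattice [14]. For Eq. (5.1) there is no Diophantine equation, and counting the $2(q-1)$ roots of $M_{21}$ in $w$ gives only $|\sigma_{xy}|\le q-1$. Lemma 3 improves this by a factor of two.

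**Theorem 2.** *In every gap of the Hamiltonian (5.1),*

$$|\sigma_{xy}|\le\lfloor (q-1)/2\rfloor .$$

*The bound is attained for every $q$.*

We construct a rational matrix that commutes with the transfer matrix and reverses the current. This imitates Witt's representation of $-1$ as a norm on a real curve without real points [15].

*Proof.* A small perturbation makes all $t_m$ and $s_m$ nonzero without changing $\sigma_{xy}$. Put $z=\zeta^q$ and distribute the Bloch phase evenly over the bonds:

$$H=V(\zeta)+ws+w^{-1}\bar s,\qquad V=\zeta J+\zeta^{-1}J^\dagger+\varepsilon-E .$$

Here $s$ and $\varepsilon$ are diagonal, and $J$ is the cyclic shift weighted by $t_m$. The Chern number on the $(\zeta,w)$ torus is $q\sigma_{xy}$.

*Step 1: the determinant.* The determinant has no zero on the torus. For a suitable sign it therefore has the form

$$\pm\det H=p(w)+\tau\zeta^q+\bar\tau\zeta^{-q},\qquad p>2|\tau|>0 ,$$

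where $p$ is a real trigonometric polynomial of degree $q$. Take $\beta=-|\beta|\bar\tau/|\tau|$, with $|\beta|<1$ so close to one that $p>|\tau|(|\beta|+|\beta|^{-1})$. Fejér–Riesz factorization gives

$$\pm\det H=\frac{|\tau|}{|\beta|}\Big[g(w)\bar g(w)+(\zeta^q-\beta)(\zeta^{-q}-\bar\beta)\Big], \tag{5.2}$$

where $g=\sum_{j=0}^q g_jw^j$ has $q$ roots in $0<|w|<1$.

*Step 2: a loop with winding number $\pm2q\sigma_{xy}$.* Apply Sec. III with the roles of $x$ and $y$ exchanged. The boundary data $(u,v)=(\bar s\psi_{-1},\psi_0)$ are propagated in the $y$ direction by

$$T=\begin{pmatrix}0&\bar s\\-s^{-1}&-s^{-1}V\end{pmatrix},\qquad T^{-1}=\begin{pmatrix}-V\bar s^{-1}&-s\\ \bar s^{-1}&0\end{pmatrix}.$$

For $|\zeta|=1$, the matrix $T$ preserves $\omega$, and $\Lambda_\pm$ are its stable and unstable subspaces. Its characteristic polynomial is proportional to $w^q\det H$. Define

$$\Theta(\zeta)=\frac{\zeta^{\lceil q/2\rceil}}{\zeta^q-\beta}\;g(T)\,T^{-\lfloor q/2\rfloor}. \tag{5.3}$$

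On the unit circle, the $\omega$-adjoint of $g(T)$ is $\bar g(T)$. The Cayley–Hamilton theorem and Eq. (5.2) give $\bar g(T)g(T)=-|\zeta^q-\beta|^2$. Hence

$$\omega(\Theta y',\Theta y)=-\omega(y',y).$$

The graph $\Lambda=\{(y,\Theta y)\}$ is thus a Lagrangian loop for $H\oplus H$. Since $\Theta$ commutes with $T$, it splits as required in Lemma 3. Therefore

$$|\mu(\Lambda)|=2q\,|\sigma_{xy}|. \tag{5.4}$$

*Step 3: the poles of $\Theta$.* Both $T$ and $T^{-1}$ are $O(|\zeta|+|\zeta|^{-1})$, so $\Theta$ is regular at $\zeta=0$. At each of the $q$ roots of $\zeta^q=\beta$, the characteristic polynomial of $T$ is a constant times the product of the coprime polynomials $g$ and $w^q\bar g$. There $g(T)$ has rank $q$, so $\Theta$ has a simple pole with residue of rank $q$. As $\zeta\to\infty$,

$$T/\zeta\to T_1=\mathrm{diag}(0,-s^{-1}J),\qquad T^{-1}/\zeta\to T_2=\mathrm{diag}(-J\bar s^{-1},0).$$

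- For even $q$, $\Theta(\infty)=g_qT_1^{q/2}+g_0T_2^{q/2}$ is finite and block diagonal. Put $d=q^2$.
- For odd $q$, $\Theta=\zeta g_qT_1^{(q+1)/2}+O(1)$, and the leading coefficient has rank $q$. Put $d=q^2+q$.

In both cases, every minor of $\Theta$ multiplied by $(\zeta^q-\beta)^q$ is a polynomial of degree at most $d$.

*Step 4: the strict inequality $|\mu(\Lambda)|<d$.* Write $U=Y_+Y_-^{-1}$, where $Y_\pm$ give the components $u\pm iv$ of $(y,\Theta y)$. The determinants of $Y_\pm$ are linear combinations of minors of $\Theta$. So

$$\pi_\pm=(\zeta^q-\beta)^q\det Y_\pm$$

are polynomials of degree at most $d$, with no zeros on the circle. Since $\det U=\pi_+/\pi_-$, we have $|\mu|\le d$.

Suppose equality holds. Then one of $\pi_\pm$ has $d$ roots in the open disc. We take it to be $\pi_-$; otherwise use $U^{-1}$ below. By Cramer's rule, the entries of $\pi_-U$ are polynomials of degree at most $d$. Thus $U$ is holomorphic for $|\zeta|\ge1$, including infinity, and it is unitary on the circle.

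By the maximum principle, $\|U(\infty)x\|=\|x\|$ implies that $U(\zeta)x$ is constant. Now let $\mathbf y$ be a limit of vectors in the graph of $\Theta(\zeta)$ as $\zeta\to\infty$, and suppose that all its $u$ components vanish or all its $v$ components vanish. Then $\|u+iv\|=\|u-iv\|$, so $\mathbf y$ belongs to $\Lambda(\zeta)$ for every $|\zeta|=1$.

For odd $q$, the nonzero vectors $(0,T_1^{(q+1)/2}y)$ are limits of this kind. They cannot belong to the graph of a matrix, which is a contradiction. For even $q$, the vectors $(y,\Theta(\infty)y)$ with $y=(u,0)$ or $y=(0,v)$ are limits of this kind. Then $\Theta$ is constant and $\mu=0$, again a contradiction.

Equation (5.4) now gives $2q|\sigma_{xy}|<d$. This is the stated bound for both parities of $q$.

Finally, for $q\ge3$ take the Harper model with flux $1/q$ and put $j=\lfloor(q-1)/2\rfloor$. Its $j$-th gap is open [16], and the Diophantine equation [1] gives $\sigma_{xy}\equiv\pm j\pmod q$. Hence $|\sigma_{xy}|=j$. For $q\le2$ the bound is zero. ∎

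The uniform field thus gives the largest Hall conductance among all models (5.1) of the same period. If $k_y$ is read as time, Theorem 2 is also the optimal bound on the charge pumped per cycle by a $q$-periodic chain with static hoppings and sinusoidally driven site energies of arbitrary amplitudes and phases.
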